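\documentclass[11pt]{amsart}
\usepackage{amsmath,amscd,amsthm,amssymb,eucal}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\newcommand{\nc}{\newcommand}
\nc{\thmref}[1]{Theorem~\ref{#1}}
\nc{\propref}[1]{Proposition~\ref{#1}}
\nc{\lemref}[1]{Lemma~\ref{#1}}
\nc{\corref}[1]{Corollary~\ref{#1}}
\nc{\secref}[1]{Sect.~\ref{#1}}
\nc{\on}{\operatorname}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\ol}{\overline}
\nc{\la}{\langle}
\nc{\ra}{\rangle}
\nc{\BC}{\mathbb C}\nc{\BQ}{\mathbb Q}\nc{\BZ}{\mathbb Z}\nc{\BG}{\mathbb G}
\nc{\CB}{\mathcal B}\nc{\CC}{\mathcal C}\nc{\CE}{\mathcal E}\nc{\CF}{\mathcal F}
\nc{\CI}{\mathcal I}\nc{\CJ}{\mathcal J}\nc{\CK}{\mathcal K}\nc{\CN}{\mathcal N}
\nc{\CP}{\mathcal P}\nc{\CR}{\mathcal R}\nc{\CS}{\mathcal S}\nc{\CT}{\mathcal T}
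\nc{\CV}{\mathcal V}\nc{\CW}{\mathcal W}\nc{\CY}{\mathcal Y}\nc{\CZ}{\mathcal Z}
\nc{\Gr}{\mathrm{Gr}}\nc{\Fl}{\mathrm{Fl}}\nc{\IC}{\mathrm{IC}}\nc{\fIC}{\mathsf{IC}}
\nc{\Bun}{\on{Bun}}\nc{\Rep}{\on{Rep}}\nc{\Hom}{\on{Hom}}\nc{\Ad}{\on{Ad}}
\nc{\CTerm}{\on{CT}}\nc{\ev}{\on{ev}}\nc{\Conv}{\on{Conv}}
\nc{\Perv}{\mathsf{Perv}}\nc{\Sph}{\mathsf{Sph}}\nc{\sD}{\mathsf D}\nc{\sG}{\mathsf G}
\nc{\Pgr}{\Perv_\kappa(\Gr)^{G^k}}
\nc{\Hk}{\mathsf{Hecke}_\kappa(\Gr,M)^{G^k}}
\nc{\Psm}{\Perv_\kappa\bigl({\mathcal F}l_P^{\frac{\infty}{2}}\bigr)^{G^k}}

\begin{document}

\title{Twisted sheaves on parabolic semi-infinite flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P=MU$ be a parabolic subgroup of a reductive group $G$. We describe the
$\kappa$-twisted perverse sheaves of finite length on $G((t))/M[[t]]\cdot U((t))$,
equivariant for any congruence subgroup. For rational $\kappa$ they are the Hecke
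eigen-sheaves on the affine Grassmannian relative to a Levi subgroup of the
metaplectic dual group. For irrational $\kappa$ this is false, and they are instead
the twisted perverse sheaves on a parahoric flag variety.
\end{abstract}


\maketitle

\tableofcontents

\section*{Introduction}

\ssec{Motivation}

Let $G$ be a complex reductive group. Arkhipov, Bezrukavnikov, Braverman, Gaitsgory
and Mirkovi\'c \cite{ABBGM} used Drinfeld's compactification to give a meaning to
perverse sheaves on the semi-infinite flag manifold of $G$. They constructed a
convolution functor to these sheaves from graded Hecke eigen-sheaves on the affine
Grassmannian $\Gr$. Their main theorem, \cite[Theorem 6.1.6]{ABBGM}, says that it is
an equivalence on Artinian Iwahori-monodromic objects. Both sides then identify with
the regular block of the small quantum group.

This is a geometric form of a fact about $p$-adic groups: a generic unramified
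representation can be obtained either by parabolic induction, or by imposing Hecke
relations on functions on the Grassmannian. Induction makes sense for every parabolic
subgroup $P$, and also for metaplectic covers. In geometry the covers are the rational
members of a continuous family of twistings $\kappa$. One can therefore ask for a
description of the semi-infinite category for every $P$, every $\kappa$ and every
congruence subgroup $G^k$. The proof in \cite{ABBGM} rests on a highest weight
structure, which is not available in this generality.

\ssec{The present work}

Let $P=MU$, let $\kappa$ be a complex-valued Weyl-invariant symmetric form on the
coweight lattice, and let $k\geq 1$. We define a category $\Psm$ of twisted perverse
sheaves of finite length on $G((t))/M[[t]]\cdot U((t))$. For a Borel subgroup and
$\kappa=0$ it consists of the Artinian objects of the category of \cite{ABBGM}.
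Let $H$ be the metaplectic dual group and $H_M\subset H$ the Levi subgroup attached to
$M$. Let $\Hk$ be the category of twisted ind-perverse sheaves on $\Gr$ that are modules
over the algebra of functions on $H/H_M$.

Our main result is \thmref{main}. For all $P$, $\kappa$ and $k$, convolution is an exact
and fully faithful functor
$$\Hk_{Art}\to \Psm.$$
{\it It is an equivalence if and only if $\kappa(\check\alpha,\check\alpha)$ is rational
for every root $\alpha$ of $U$.} When all these numbers are irrational we find the
correct replacement. \thmref{irrational} gives an equivalence
$$\Perv_\kappa(G((t))/Q)^{G^k}\simeq \Psm,$$
where $Q\subset G[[t]]$ is the preimage of $P$. The two theorems combine in
\thmref{mixed}, which describes $\Psm$ for {\it every} $\kappa$ when $G$ is adjoint or
simply connected.

For a Borel subgroup and $\kappa=0$, the first assertion is the one conjectured in
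\cite[Conjecture 6.1.5]{ABBGM}, and the Iwahori-monodromic part of the equivalence is
the main theorem of that paper. Our concern is what happens when $P$ and $\kappa$ vary.
For rational $\kappa$ we deduce that the category depends only on $M$, and not on $P$
(\corref{functional equation}). For $\kappa=0$ we obtain a realization of the regular
blocks of the quantum groups lying between the small and the big one (\corref{quantum}).

\medskip

Let us indicate the related work. Parabolic Drinfeld compactifications and the Hecke
property of their IC sheaves are due to \cite{BG}, and the stalks were computed with
Zastava spaces in \cite{BFGM}. Lysenko \cite{Ly2} extended both to twistings of finite
order, for $G$ simple and simply connected. The idea that the semi-infinite IC sheaf is
a limit of translated spherical IC sheaves is Gaitsgory's \cite{Ga}. It was developed
for parabolics in \cite{DL,FH}, for twisted sheaves and a Borel subgroup in \cite{GL},
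and for modular coefficients in \cite{ADR,RS}. Our \thmref{stabilization} is a version
of it, which we prove in the generality we need.

The semi-infinite categories of \cite{Ga,DL,ADR,RS} are defined by $U((t))$-equivariance
at a single point, and they differ from that of \cite{ABBGM}; see the introduction to
\cite{Ga}. By a construction of Raskin, explained in these papers, they are derived
equivalent to categories of sheaves on affine flag varieties. The proof of
\thmref{irrational} borrows this idea. Finally, Gaitsgory and Lysenko \cite{GL} relate
the Whittaker part of the twisted Hecke category, for $M$ a torus, to the small quantum
group.

\medskip

We use the decomposition theorem, so our results are limited to characteristic zero.
We do not treat non-trivial characters of $M[[t]]$. If $\kappa$ is rational on some
simple factors and irrational on others, we describe the whole category only when $G$
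splits accordingly as a direct product.

\ssec{Contents}

Section 1 recalls the twisted Satake equivalence and defines the Hecke category.
Section 2 defines $\Psm$ and studies its basic object $\fIC_0$ through Zastava spaces.
Section 3 treats convolution with $\fIC_0$. Its key point is \corref{costalks}, which
expresses the $!$-restriction of a convolution to a semi-infinite stratum through a
$!$-restriction to a distant orbit in $\Gr$. In Section 4 we use this to lift extensions
to $\Gr$ one stratum at a time, and prove \thmref{main}. Section 5 treats irrational
twistings.

\medskip

We work over $\BC$. As in \cite{ABBGM}, a perverse sheaf is a holonomic D-module; it need
not be regular. The symbols $h^i$ and $\sD^{\leq i}$ refer to the perverse t-structure.
Stalks and costalks are $*$- and $!$-pull-backs to $\BC$-points. If the stalks of a complex
on a variety $A$ lie in degrees $\leq a$, then its cohomology with compact supports lies in
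degrees $\leq a+2\dim A$; we also use the dual statement. The decomposition theorem is
Mochizuki's theorem \cite{Mo}: a projective direct image of a semi-simple holonomic
D-module is a direct sum of shifts of semi-simple ones.

\section{Background: twisted sheaves on the affine Grassmannian}

\ssec{Groups and twistings}

\sssec{Notation} \label{notation}

Let $G$ be connected reductive, with opposite Borel subgroups $B=TN$ and $B^-=TN^-$
and coweight lattice $\Lambda$. We write $\mu\leq\mu'$ if $\mu'-\mu$ is a non-negative
rational combination of simple coroots. Let $P=MU$ be a parabolic containing $B^-$, with
$T\subset M$, and let $P^+=MU^+$ be its opposite. Let $\Lambda_M^+$ be the set of
$M$-dominant coweights. Write $2\rho=2\rho_M+2\rho_U$, where $2\rho_U$ is the sum of the
roots of $U^+$.

The sum of the coroots of $U^+$ is central in $M$ and pairs positively with the roots
of $U^+$. {\it The letter $\lambda$ always denotes a positive multiple of this sum}, and
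$\lambda\gg 0$ means that the multiple is large.

Set $O=\BC[[t]]$, $K=\BC((t))$, $G^k=\ker(G(O)\to G(O/t^k))$ and $\Gr=G(K)/G(O)$. For
$\eta$ dominant, $\mu\in\Lambda$ and $\nu\in\Lambda_M^+$ we have the following orbits
in $\Gr$:
$$\Gr^\eta=G(O)t^\eta,\quad R_\mu=N(K)t^\mu,\quad R^-_\mu=N^-(K)t^\mu,\quad
S_\nu=U(K)M(O)t^{-\nu}.$$
Since $-\nu$ is $M$-antidominant, $S_\nu\subset\bigcup_{\mu\geq-\nu}R^-_\mu$. Hence, by
\cite{MV},
\begin{equation} \label{dim}
\dim(\Gr^\eta\cap R^-_\mu)\leq\la\rho,\eta-\mu\ra,\qquad
\dim(S_\nu\cap R_\mu)\leq\la\rho,\mu+\nu\ra.
\end{equation}
These intersections are empty unless $\mu\leq\eta$, resp.\ $\mu\geq-\nu$, and in case of
equality they consist of the point $t^\mu$.

The group $U(K)$ is the union of the subgroups $U_\lambda=\Ad_{t^\lambda}U(O)$. A
subvariety $A\subset\Gr$ of finite type meets finitely many $S_\nu$, and
\begin{equation} \label{bounded}
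A\cap S_\nu\subset U_\lambda M(O)t^{-\nu}\quad\text{for }\lambda\gg0.
\end{equation}

\sssec{Twistings} \label{twistings}

Let $\kappa:\Lambda\otimes\Lambda\to\BC$ be a Weyl-invariant symmetric form. Set
$$q_\alpha=\kappa(\check\alpha,\check\alpha)/2,\qquad
\Lambda^\sharp=\{\mu\in\Lambda\mid\kappa(\mu,\Lambda)\subset\BZ\}.$$
By invariance, $\kappa(\check\alpha,\mu)=q_\alpha\la\alpha,\mu\ra$. On one simple factor
the $q_\alpha$ are positive rational multiples of each other. We say that $\kappa$ is
{\it rational} (resp., {\it irrational}) {\it along $U$} if $q_\alpha\in\BQ$ (resp.,
$q_\alpha\notin\BQ$) for all roots $\alpha$ of $U$.

Write $\kappa=\sum c_j\kappa_j$, where $c_j\in\BC$ and $\kappa_j$ is the trace form of a
representation $E_j$ of $G$ with trivial determinant. The relative determinants of the
lattices $E_j(O)$ and $gE_j(O)$ define a central extension of $G(K)$ by a torus, split
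over $G(O)$ and over $M(O)U(K)$. They also define a torsor under this torus over $\Gr$.
A $\kappa$-twisted sheaf is a sheaf on the torsor that is equivariant against the Kummer
local system with exponents $(c_j)$. Verdier duality exchanges $\kappa$ and $-\kappa$, and
we prove all statements for both at once.

The torus $T$ acts on the twisting at $t^\mu$ with exponent $\pm\kappa(\mu,\cdot)$. Thus a
$T$-equivariant twisted complex has zero stalk at $t^\mu$ unless $\mu\in\Lambda^\sharp$.

We will use Braden's theorem \cite{Br,DG}. For a $\BG_m$-equivariant complex it identifies
the $!$-pull-back to the attracting locus, $*$-pushed to the fixed locus, with the
$*$-pull-back to the repelling locus, $!$-pushed to the fixed locus. It holds for twisted
complexes too. Indeed, over a fixed component where $\BG_m$ acts on the twisting with a
non-integral exponent both sides vanish. Over any other component one changes the lift of
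the action to the torsor so that it fixes the fibers, and applies the usual theorem.

\ssec{The Hecke category}

\sssec{}

Let $\Pgr$ be the category of $G^k$-equivariant twisted perverse sheaves on $\Gr$, and
$\Sph_\kappa$ that of $G(O)$-equivariant ones. Right convolution with objects of
$\Sph_\kappa$ is t-exact, by the dimension count of \cite[Sect.~2.1.3]{ABBGM}. Let $\CTerm$
be the functor of $*$-pull-back and $!$-push-forward along $\Gr\leftarrow\Gr_P\to\Gr_M$,
with the usual shift (which is zero on the neutral component). We recall the twisted
Satake equivalence of \cite{Re}; see also \cite{FL,Ly1}.

\begin{thm} \label{satake}
The category $\Sph_\kappa$ is semi-simple. Its irreducibles are the IC sheaves $\IC_\eta$
of $\Gr^\eta$ for dominant $\eta\in\Lambda^\sharp$. It is monoidally equivalent to
$\Rep(H)$, where $H$ is a reductive group with weight lattice $\Lambda^\sharp$, whose roots
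are positive multiples of the coroots $\check\alpha$ with $q_\alpha\in\BQ$. The functor
$\CTerm$, with the monoidal structure given by fusion, is the restriction to the Levi
subgroup $H_M$ attached in the same way to $(M,\kappa)$.
\end{thm}

For a complex $\CF$ on $\Gr$ let $\Gamma_\mu(\CF)$ be the cohomology of its $!$-restriction
to $R_\mu$, on which the twisting is trivial. By \eqref{dim} and Braden's theorem,
$\Gamma_\mu(\CV)$ lies in degree $-\la2\rho,\mu\ra$ for $\CV\in\Sph_\kappa$.

\sssec{}

Let $\CR$ be the ind-object of $\Sph_\kappa$ corresponding to the algebra $\BC[H/H_M]$.
We define $\Hk$ as the category of right $\CR$-modules in the ind-completion of $\Pgr$.
The modules $\CS\star\CR$ with $\CS\in\Pgr$ will be called {\it free}, and their quotients
{\it finitely generated}. The subscript $Art$ denotes objects of finite length.

For $M=T$ and $\kappa=0$ this is the graded Hecke category of \cite{ABBGM}. The
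identification takes a graded eigen-sheaf to its component of degree $0$, and it is an
equivalence by descent along $\check G\to\check G/\check T$.

\section{Sheaves on parabolic semi-infinite flags}

\ssec{Drinfeld's spaces}

\sssec{}

Let $X$ be a smooth projective connected curve, $x\in X$, and $t$ a rational function that
is a coordinate at $x$. Set $Y=\on{Spec}\BC[G/U]$. For $0\leq k\leq\infty$ let $\CY^k$
classify a $G$-bundle $\CP$ on $X$ with a structure of level $k$ at $x$, together with a
section $\sigma$ of $\CP\times^GY$ over $X-x$ that generically lies in $\CP\times^GG/U$.
For finite $k$ this is an ind-algebraic stack. We write $\CY=\CY^0$.

The group $G(K)$ acts on $\CY^\infty$ by regluing. The germ of $\sigma$ at $x$ is an
equivariant map $\sigma_x:\CY^\infty\to G(K)/U(K)$. Let $y_0\in\CY^\infty$ be the trivial
bundle with the unit section.

We twist sheaves on $\CY^k$ by the lines $\det R\Gamma(X,E_{j,\CP})$, with exponents $c_j$.
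The lines on $\Gr$ are normalized so that the line at $y$ is the product of the lines at
$g\in\Gr$ and at $g^{-1}y$. The group $M$ acts on $\CY^k$ through its right action on $Y$.
{\it All complexes on $\CY^k$ are taken in the $M$-equivariant twisted derived category.}

\sssec{Strata} \label{strata}

The points $t^\nu$, $\nu\in\Lambda_M^+$, represent $G(O)\backslash G(K)/M(O)U(K)$. So
$\sigma$ has a {\it type} in $\Lambda_M^+$ at each point of $X$, which is zero almost
everywhere. Let $\CY^k_{\nu,\tau}$ be the locus where the type at $x$ is $\nu$ and the
non-zero types on $X-x$ form the multiset $\tau=\{\tau_i\}$. As in \cite[Sect.~6.2]{BG},
it is locally closed. Its points are $P$-bundles whose induced $M$-bundle is presented as
a modification of the trivial one, of the given types. By Riemann--Roch,
\begin{equation} \label{dim strata}
\dim\CY_{\nu,\tau}=d_0+\la2\rho,\nu\ra+\sum_i\bigl(1+\la2\rho,\tau_i\ra\bigr),
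\qquad d_0=\dim\Bun_U.
\end{equation}
For empty $\tau$ we denote the stratum by $i_\nu:\CY^k_\nu\to\CY^k$. Thus $\CY_0=\Bun_U$.

For a dominant weight $\chi$, the number $\la\chi,\nu\ra$ is the order of the pole of
$\sigma$ on the $\chi$-isotypic part of $\BC[Y]$. Hence the type at $x$ can only decrease
under specialization.

Let $\Lambda^-$ be the set of types of regular sections, i.e., of $\nu\in\Lambda^+_M$ with
$t^\nu\in Y(O)$. The latter condition defines a polyhedral cone, which lies in
$\{\nu\leq0\}$ and is stable under the Weyl group of $M$. If $\nu$ is in this cone and
$\la2\rho_U,\nu\ra=0$, then its translates under that group are $\leq 0$ and sum to zero,
so $\nu=0$. Therefore $\la2\rho_U,\cdot\ra$ is negative on $\Lambda^--0$, and takes each
value finitely often.

\sssec{Invariance} \label{invariance}

Let $x'\neq x$, with local ring $O'$ and local field $K'$. Over the open locus where the
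type at $x'$ is zero, $\sigma$ is a reduction to $U$ near $x'$. Its trivializations form a
$U(O')$-torsor, on which $U(K')$ acts by regluing (cf.\ \cite[Sect.~3.2]{FGV}). This action
lifts to the twisting, preserves the strata and commutes with $G(K)$.

Call a complex {\it $U$-invariant} if its pull-back to this torsor is $U(K')$-equivariant
for each $x'$. Since $U(K')$ is a union of pro-unipotent groups, this is a property. It is
stable under cones, perverse subquotients, convolution at $x$, and restriction to and
extension from strata. All complexes on $\CY^k$ considered below have it.

Since $X-x'$ is affine, unipotent torsors on it are trivial. So two points of $\CY^k$ with
the same $M$-modification and the same $\sigma_x$ modulo $G^k$ are related by $U(K')$, for
$x'$ outside the support of the modification. A $U$-invariant complex has the same stalks
and costalks at such points.

\ssec{A category of perverse sheaves}

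\sssec{}

Let $k\geq1$. The $G(O)$-orbit of $t^\nu$ in $G(K)/M(O)U(K)$ is $G(O)/\Sigma_\nu$, where
$$\Sigma_\nu=U(O)\cdot\bigl(M(O)\cap\Ad_{t^\nu}M(O)\bigr).$$
Let $F^k_\nu$ be the smooth variety $G(O)/G^k\Sigma_\nu$. The central extension defines a
twisting on it, and $\sigma_x$ defines a map $\ev:\CY^k_\nu/M\to F^k_\nu$. The twistings
agree under $\ev$, because the determinant lines of a $P$-bundle are those of its induced
$M$-bundle. Let $\ev^\dagger$ be the t-exact normalization of the pull-back.

\begin{lem} \label{ev}
The map $\ev$ is a smooth fibration with contractible fibers. Hence $\ev^\dagger$ is fully
faithful on derived categories, and its image on perverse sheaves is stable under
subquotients.
\end{lem}

\begin{proof}
The fibers of $\CY^k_\nu\to G^k\backslash G(O)t^\nu M(O)U(K)/U(K)$ classify torsors, with a
level structure, under a form of $U$. They are towers of quotients of affine spaces by
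vector groups. The fibers of the further map to $F^k_\nu$ are quotients of $M(O)$ by
pro-unipotent subgroups, and they become contractible after dividing by $M$. Local
triviality follows from $G(O)$-equivariance.
\end{proof}

\sssec{Definition}

For an irreducible twisted perverse sheaf $\CE$ on $F^k_\nu$ set
$$\fIC_{\nu,\CE}=(i_\nu)_{!*}\ev^\dagger(\CE).$$
We define $\Psm$ as the category of perverse sheaves of finite length on $\CY^k$ all of
whose constituents have this form. For $P=B^-$ and $\kappa=0$ it is the category of Artinian
objects in the category defined in \cite{ABBGM}, by Propositions 4.2.3 and 4.2.9 of that
paper.

The twisting is canonically trivial on $\CY_0$. Let $\fIC_0$ be the minimal extension to
$\CY$ of the constant perverse sheaf on $\CY_0$. It is supported on regular sections.

\ssec{Zastava spaces} \label{zastava}

\sssec{}

We recall the local models of \cite{BFGM}. The open $P^+$-orbit $P^+U/U\simeq P^+$ in $Y$
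is the non-vanishing locus of the extreme matrix coefficient $f$ of the representation with
highest weight $2\rho_U$. Let $\CZ_n$ classify a $P^+$-bundle $\CP^+$ and a regular section
$\sigma$ of $\CP^+\times^{P^+}Y$, such that $f(\sigma)$ vanishes on a divisor $D$ of degree
$n$. There is a forgetful map $z:\CZ_n\to\CY$.

The section $\sigma$ trivializes $\CP^+$ off $D$. This embeds $\CZ_n$ into the
Beilinson--Drinfeld Grassmannian over $X^{(n)}$. It is of finite type, because by
\secref{strata} the $M$-bundle induced from $\CP^+$ ranges over a bounded family. The spaces
$\CZ_n$ and their twistings are \'etale local on $X$, and they factorize over disjoint unions
of divisors. The group scheme of $M$-valued jets along $D$ acts on them.

Let $\CZ^\circ_n=z^{-1}(\CY_0)$. Its tangent complex is the cohomology of the torsion sheaf
$\on{coker}(\mathfrak u\to\mathfrak g/\mathfrak p^+)$ (with the evident twists), which has
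length $n$. So it is smooth of dimension $n$. Let $\CZ^M_n$ be the closed locus where $\CP^+$
with its trivialization is induced from $M$. For $n>0$ it does not meet $\CZ_n^\circ$.

Set $\CI=\fIC_0[d_0]$. Let $\CI_{\CZ}$ be the minimal extension of the constant perverse
sheaf on $\CZ_n^\circ$, shifted by $[n]$. Both restrict to the dualizing complex on the open
part. The complex $\CI_\CZ$ is \'etale local, factorizes, and is equivariant for the jets of
$M$.

\begin{prop} \label{local model}
We have $z^!(\CI)\simeq\CI_\CZ$.
\end{prop}

\begin{proof}
We must show that $z^!(\CI)[-n]$ is a minimal extension from $\CZ^\circ_n$, which is a local
question. Near a point where $H^1(X,(\mathfrak g/\mathfrak p^+)_{\CP^+})=0$, the map $z$ is
smooth over the locus of regular sections, and the assertion is clear.

Let $\zeta\in\CZ_n$ be arbitrary. For a root $\alpha$ of $U^+$, the element
$u_{-\alpha}(t^{-1})\in U(K)$ gives a point of $R_{\check\alpha}$. For each such $\alpha$,
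modify the trivial bundle by this element at $r$ points, all distinct and away from $x$ and
from the divisor of $\zeta$. We get a point $\zeta'\in\CZ_{n'}^\circ$. Its $M$-bundle comes
from a $T$-bundle, for which the line bundle attached to a root $-\beta$ of $U$ has degree
$r\sum_\alpha\la\beta,\check\alpha\ra$. This tends to infinity with $r$. Gluing in $\zeta$
changes the $M$-bundle by a modification independent of $r$. So the above $H^1$ vanishes at
the glued point $\zeta+\zeta'$ for large $r$.

Near $\zeta$, the map $z(\cdot+\zeta')$ differs from $z$ by the action of elements of the
groups $U(K')$. By $U$-invariance the two $!$-pull-backs of $\CI$ are isomorphic. The first
one is the $!$-restriction of $\CI_\CZ$ to $\CZ_n\times\{\zeta'\}$, which is $\CI_\CZ$ by
factorization.
\end{proof}

\begin{cor} \label{stalks}
The $*$- and $!$-restrictions of $\fIC_0$ to $\CY_\nu$ are lisse. On $\CY_{\nu,\tau}$ its
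stalks lie in degrees $\leq-\dim\CY_{\nu,\tau}-\epsilon$ and its costalks in degrees
$\geq\dim\CY_{\nu,\tau}+\epsilon$. Here $\epsilon=2$ if $\nu\neq0$; $\epsilon=1$ if $\nu=0$
and $\tau\neq\emptyset$; and $\epsilon=0$ on $\CY_0$.
\end{cor}

\begin{proof}
By \secref{invariance}, we may replace a point by the point of $z(\CZ^M_n)$ with the same
$M$-modification. \propref{local model} and equivariance for the jets of $M$ give the first
assertion. Together with factorization and \'etale locality, they show that the costalk
depends only on the multiset of all non-zero types, with $x$ playing no special role. The
same holds for stalks, by duality. So the inequalities defining a minimal extension hold at
every point of a stratum. If $\nu\neq0$ we apply them to $\CY_{0,\tau\cup\{\nu\}}$, whose
dimension is larger by one.
\end{proof}

\sssec{}

Define $\pi:\Gr\to\CY$ by $\pi(g)=g^{-1}y_0$, so that $\pi^{-1}(\CY_\nu)=S_\nu$. Set
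$\CJ=\pi^!(\CI)$. This is a $(-\kappa)$-twisted complex supported on
$\ol S=\bigcup_{\nu\in\Lambda^-}S_\nu$. We use it only through its $!$-restrictions to
subvarieties of finite type. The intersection $R_\mu\cap\ol S$ is one of these: it lies in
the fiber of $\CZ_n$ over $n\cdot x$ for $n=\la2\rho_U,\mu\ra$, and $\pi=z$ on it.

\begin{prop} \label{one degree}
The complex $\Gamma_\mu(\CJ)$ lies in degree $-\la2\rho,\mu\ra$. In this degree it maps
isomorphically to the cohomology of the dualizing complex of $R_\mu\cap S_0$.
\end{prop}

\begin{proof}
By \corref{stalks} and \eqref{dim strata}, the costalks of $\CJ$ on $S_\nu$ lie in degrees
$\geq\la2\rho,\nu\ra+\epsilon$. By \eqref{dim}, $S_\nu$ contributes to $\Gamma_\mu(\CJ)$ in
degrees $\geq-\la2\rho,\mu\ra+\epsilon$. Since $\epsilon=2$ for $\nu\neq0$, we get the second
assertion and the vanishing in lower degrees.

For the higher degrees we use induction on $n=\la2\rho_U,\mu\ra$. The space $\CZ_0$ is a
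point, so let $n>0$. Let $\BG_m$ act on $\CZ_n$ through a regular dominant coweight. The
fixed points are divisors $\sum_{i=1}^r\mu_i\cdot x_i$ with distinct $x_i$ and
$\la2\rho_U,\mu_i\ra>0$. Let $\CK$ be the hyperbolic localization of
$\CI_\CZ[-\la2\rho,\mu\ra]$ to the part where $\sum\mu_i=\mu$.

We compute the stalks of $\CK$ with the repelling locus. Its fiber over such a divisor lies
in $\CZ^M_n$, and is contained in the product of the orbits $(N^-\cap M)(K)t^{\mu_i}$.
Consider the locus in $\CZ^M_n$ with types $\tau_1,\dots,\tau_r$, and put
$m=\sum\la2\rho_M,\tau_i\ra$. It has dimension $r+m$, and the stalks of $\CI_\CZ$ are constant
along it. So they lie in degrees $\leq-n-r-m-1$. By \eqref{dim} for $M$, this locus meets the
repelling fiber in dimension $\leq m/2-\la\rho_M,\mu\ra$. Hence the stalk of $\CK$ lies in
degrees $\leq-r-1$. Therefore $\CK\in\sD^{\leq-1}$.

We compute the costalks with the attracting locus. By factorization, the costalk of $\CK$ at
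$\sum\mu_i\cdot x_i$ is
$$\bigotimes_i\Gamma_{\mu_i}(\CJ)[-\la2\rho,\mu_i\ra].$$
It lies in degrees $\geq 0$, and by induction in degree $0$ if $r>1$.

Let $\CK'\in\sD^{\geq1}$ be the Verdier dual of $\CK$. It is regular, so we may view it as a
twisted constructible complex. Its ordinary truncation $\tau^{<0}\CK'$ is supported on the
curve $r=1$, and hence lies in $\sD^{\leq0}$. So the map $\tau^{<0}\CK'\to\CK'$ is zero, which
forces $\tau^{<0}\CK'=0$. Taking the stalk at $\mu\cdot x$ completes the proof.
\end{proof}

\section{Convolution}

\ssec{Definition and exactness}

\sssec{}

Let $\CS$ be a $G^k$-equivariant twisted complex on $\Gr$, supported on a closed
$G(O)$-stable subvariety $A$, and let $\CF$ be a complex on $\CY$. For large $k$ we have the
map $h:A\times\CY^k\to\CY$, $(g,y)\mapsto g^{-1}y$, and we set
$$\CS\star\CF=(\on{pr}_2)_!\bigl(\on{pr}_1^*\CS\otimes h^*\CF\bigr)[\dim G(O/t^k)].$$
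For other $k$ the convolution is obtained by descent; cf.\ \cite[Sect.~5.1]{ABBGM}. The map
$(\on{pr}_1,h)$ is smooth with connected fibers and $\on{pr}_2$ is projective. So convolution
commutes with Verdier duality, and the decomposition theorem applies to it. We write
$$\Phi(\CS)=\CS\star\fIC_0.$$

By base change, the costalk of $\CS\star\CF$ at $\gamma y_0$, $\gamma\in G(K)$, is
\begin{equation} \label{pairing}
\la\CS,\gamma\cdot\pi^!\CF\ra:=R\Gamma\bigl(\Gr,\CS\overset{!}\otimes\gamma\cdot\pi^!\CF\bigr),
\end{equation}
up to a shift depending only on $k$. For $\CV\in\Sph_\kappa$ let $\CV^{op}\in\Sph_{-\kappa}$
be its pull-back under inversion. Then
$$\pi^!(\CV\star\CF)\simeq\pi^!\CF\star\CV^{op}\quad\text{and}\quad
\la\CS\star\CV,-\ra\simeq\la\CS,-\star\CV^{op}\ra,$$
compatibly with \eqref{pairing} and the associativity of convolution.

\begin{prop} \label{exactness}
Let $\CS\in\Pgr$.

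\noindent{\em(1)} $\Phi(\CS)$ is an object of $\Psm$. It is semi-simple if $\CS$ is
irreducible.

\noindent{\em(2)} The map $h^0i_\nu^*(\CS\star(i_0)_!i_0^*\fIC_0)\to h^0i_\nu^*\Phi(\CS)$ is an
isomorphism.
\end{prop}

\begin{proof}
We follow the count in \cite[Theorem 5.2.2]{ABBGM}. We may increase $k$. Cut $A\times\CY^k$
into the pieces
$$\CW=\{(g,y)\mid g\in\Gr^\eta,\ y\in\CY^k_{\nu,\tau},\ g^{-1}y\in\CY_{\nu',\tau}\}.$$
The fibers of $\CW\to\CY^k_{\nu,\tau}$ are isomorphic to $\Gr^\eta\cap t^\nu S_{\nu'}$. By
\eqref{dim} their dimension $e$ is at most $\la\rho,\eta-\nu+\nu'\ra$.

The map $\CW\to\Gr^\eta$ is $G(O)$-equivariant, and hence a fibration. So the pull-back of
$\CS$ to $\CW$ lies in perverse degrees $\leq\dim\CW-\la2\rho,\eta\ra$. By \corref{stalks},
tensoring with $h^*\fIC_0[\dim G(O/t^k)]$ adds at most $-\dim\CY^k_{\nu',\tau}-\epsilon$,
where $\epsilon$ refers to $(\nu',\tau)$. The direct image adds at most $e$. Thus $\CW$
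contributes in perverse degrees at most
$$2e-\la2\rho,\eta\ra+\la2\rho,\nu-\nu'\ra-\epsilon\leq-\epsilon.$$
By this estimate and duality, $\Phi(\CS)$ is perverse. Point (2) follows since $\epsilon=2$
for $\nu'\neq0$.

For the rest of (1) we may assume $\CS$ irreducible. Then $\Phi(\CS)$ is semi-simple by the
decomposition theorem. Since $\epsilon\geq1$ for $\tau\neq\emptyset$, each irreducible summand
is the minimal extension of a summand of some $h^0i_\nu^*\Phi(\CS)$. The complex
$i_\nu^*(\CS\star(i_0)_!i_0^*\fIC_0)$ is obtained by integrating $\CS$ over
$\sigma_x(y)\cdot S_0$. This set depends only on the image of $y$ in $G(K)/M(O)U(K)$, so the
complex is a pull-back under $\ev$. It vanishes unless $U(K)t^\nu$ meets $A$, which happens
for finitely many $\nu$. We conclude by (2) and \lemref{ev}.
\end{proof}

\ssec{The Hecke property}

\begin{prop} \label{hecke}
The algebra $\CR$ acts on $\fIC_0$, and for $\CV\in\Sph_\kappa$ the resulting map
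$\Hom(\CV,\CR)\to\Hom(\CV\star\fIC_0,\fIC_0)$ is bijective.
\end{prop}

\begin{proof}
Since $\Phi(\CV)$ is semi-simple, a map $\Phi(\CV)\to\fIC_0$ is the same as a map from
$h^0i_0^*\Phi(\CV)$ to the constant perverse sheaf. By \propref{exactness}(2),
$h^0i_0^*\Phi(\CV)$ is constant with fiber $H^0_c(S_0,\CV)$. This is the degree $0$ stalk of
$\CTerm(\CV)$ at the unit point of $\Gr_M$. So, if $\CV$ corresponds to $V\in\Rep(H)$,
$$\Hom(\CV\star\fIC_0,\fIC_0)\simeq\Hom_{H_M}(V,\BC)\simeq\Hom(\CV,\CR).$$
This defines a unital map $\CR\star\fIC_0\to\fIC_0$. Its associativity means the following:
if $f_i:\CV_i\star\fIC_0\to\fIC_0$ corresponds to $\varphi_i:V_i\to\BC$ for $i=1,2$, then
$f_1\circ(\CV_1\star f_2)$ corresponds to $\varphi_1\otimes\varphi_2$.

To see this, let $x'$ vary in a neighborhood $X'$ of $x$ on which $t$ is an \'etale
coordinate, and allow $\sigma$ poles at $x$ and $x'$. Write $\star'$ for convolution at $x'$.
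The family $\CV_1\star'\fIC_0$ has perverse fibers over $X'$. Hence, after a shift by $[1]$,
it lies in $\sD^{\leq0}$; by duality and the decomposition theorem it is perverse and
semi-simple. The top cohomology sheaf of its restriction to $X'\times\CY_0$ is constant with
fiber $H^0_c(S_0,\CV_1)$. So $\varphi_1$ defines a map $f'_1:\CV_1\star'\fIC_0\to\fIC_0$ over
$X'$, which specializes to $f_1$ at $x'=x$.

Restrict the composition
$$\CV_1\star'\bigl(\CV_2\star(i_0)_!i_0^*\fIC_0\bigr)\to\CV_1\star'(\CV_2\star\fIC_0)
\overset{f_2}\longrightarrow\CV_1\star'\fIC_0\overset{f_1'}\longrightarrow\fIC_0$$
to $X'\times\{y_0\}$ and take top cohomology. We obtain a map $\CK\to\BC_{X'}$ of
constructible sheaves. Here $\CK$ is the degree $0$ cohomology, along the unit section, of
the constant term of the fusion product of $\CV_1$ and $\CV_2$. This constant term is the
fusion product of $\CTerm(\CV_1)$ and $\CTerm(\CV_2)$, and the fiber of this identification at
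$x$ is, by definition, the monoidal structure of $\CTerm$.

The fusion of $\varphi_1$ and $\varphi_2$ is a second map $\CK\to\BC_{X'}$. For $x'\neq x$, a
modification of $y_0$ at $x'$ and $x$ lies in $\CY_0$ only if each of the two modifications
does. So the two maps agree over $X'-x$, by the K\"unneth formula. Since $\BC_{X'}$ has no
sections supported at $x$, they agree at $x$, as required.
\end{proof}

\begin{cor} \label{free}
For $\CS,\CS'\in\Pgr$ the map
$$\Hom(\CS,\CS'\star\CR)\to\Hom(\Phi(\CS),\Phi(\CS'))$$
is bijective.
\end{cor}

\begin{proof}
Consider the functor $\CS'\star-$, both on $G(O)$-equivariant complexes on $\Gr$ and on
complexes on $\CY$. In both cases its left adjoint is $!$-convolution with the Verdier dual of
$\CS'^{\,op}$, as in \cite[Lemma 5.1.3]{ABBGM}. Let $\CK$ be the value of the left adjoint on
$\CS$. By associativity, its value on $\Phi(\CS)$ is $\Phi(\CK)$, compatibly with the units of
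adjunction. Since $\CS'\star-$ is t-exact, $\CK\in\sD^{\leq0}$. As $\Phi$ is t-exact, our map
identifies with
$$\Hom(h^0\CK,\CR)\to\Hom(h^0\CK\star\fIC_0,\fIC_0),$$
and \propref{hecke} applies.
\end{proof}

\ssec{Stabilization} \label{stab}

\sssec{}

In this subsection $\kappa$ is rational along $U$. We can then take
$\lambda\in\Lambda^\sharp$, and we do so. The twisting is $M$-equivariantly trivial on
$\CY_{-\lambda}$. Let $\fIC_{-\lambda}$ be the minimal extension of the constant perverse sheaf
on this stratum, and set
$$\Phi_\lambda(\CS)=\CS\star\fIC_{-\lambda}.$$

Let $\lambda^*$ be the dominant conjugate of $-\lambda$. The orbit $U(K)t^{-\lambda}$ meets
$\ol\Gr{}^{\lambda^*}$ in the dense affine space $U(O)t^{-\lambda}$. By \propref{exactness},
$\fIC_{-\lambda}$ is therefore a direct summand of $\Phi(\IC_{\lambda^*})$. Hence
$\Phi_\lambda(\CS)$ is a direct summand of $\Phi(\CS\star\IC_{\lambda^*})$, and
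$\Phi_\lambda$ is t-exact.

Let $\nu\in\Lambda^+_M$, and assume that $\eta=\nu+\lambda$ satisfies
\begin{equation} \label{deep}
\la\alpha,\eta\ra\geq k\quad\text{for all roots $\alpha$ of }U^+.
\end{equation}
The stabilizer of $t^\eta\in\Gr$ in $G(O)$ is $\Sigma_\nu\cdot\Ad_{t^\eta}U^+(O)$, and the
second factor lies in $G^k$. So $F^k_\nu$ is the quotient of $\Gr^\eta$ by $G^k$. The twistings
agree because $\kappa(\lambda,\cdot)$ is integral. We obtain a t-exact equivalence
$\CE\mapsto\CE^\eta$ between complexes on $F^k_\nu$ and $G^k$-equivariant complexes on
$\Gr^\eta$. Let $j$ denote the embedding of $\Gr^\eta$ in $\Gr$.

\begin{lem} \label{top stratum}
The complex $\Phi_\lambda(j_!\CE^\eta)$ is supported on the closure of $\CY^k_\nu$. Its
restriction to $\CY^k_\nu$ is $\ev^\dagger(\CE)$, functorially in $\CE$.
\end{lem}

\begin{proof}
Consider the space of pairs $(g,y)$ with $g\in\ol\Gr{}^\eta$ and $g^{-1}y$ in the closure of
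$\CY_{-\lambda}$. It is irreducible, of dimension $\dim\CY^k_\nu$. Let $y\in\CY^k_\nu$ have
$\sigma_x=\gamma$, where $\gamma\in G(O)t^\nu M(O)$. The fiber over $y$ lies in the union of
the sets $\ol\Gr{}^\eta\cap\gamma S_{\nu'}$ with $\nu'\leq-\lambda$. By \secref{notation}, it is
the single point $\gamma t^\lambda\in\Gr^\eta$. So the space maps onto the closure of
$\CY^k_\nu$, and isomorphically over $\CY^k_\nu$. Both assertions follow.
\end{proof}

\sssec{}

The perverse sheaf $\IC_\lambda\star\fIC_{-\lambda}$ is semi-simple. By the lemma, there is a
split surjection
$$p:\IC_\lambda\star\fIC_{-\lambda}\to\fIC_0,$$
which is an isomorphism over $\CY_0$. The costalk of $\pi^!\fIC_{-\lambda}[d_0]$ at $t^\lambda$
is $\BC[\la2\rho,\lambda\ra]$, which gives a map
\begin{equation} \label{delta}
\delta_{t^\lambda}[\la2\rho,\lambda\ra]\to\pi^!\fIC_{-\lambda}[d_0].
\end{equation}
Convolving with $\IC_\lambda^{op}$ and composing with $\pi^!(p)$, we get a map
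$$u_\lambda:\CJ_\lambda:=t^\lambda\cdot\IC^{op}_\lambda[\la2\rho,\lambda\ra]\to\CJ.$$
The support of $\CJ_\lambda$ is the closure of the orbit $U_\lambda\cdot1\subset S_0$. On this
orbit both sides $!$-restrict to the dualizing complex. By the proof of \lemref{top stratum},
$u_\lambda$ is an isomorphism on costalks at $1$, and hence on the whole orbit.

\begin{thm} \label{stabilization}
Let $A\subset\Gr$ be a subvariety of finite type. For $\lambda\gg0$ the map $u_\lambda$ is an
isomorphism on costalks at all points of $A$.
\end{thm}

\begin{proof}
We first show that, for a fixed $\mu$, the map $\Gamma_\mu(u_\lambda)$ is an isomorphism for
$\lambda\gg0$. Its source and target lie in degree $a=-\la2\rho,\mu\ra$, the latter by
\propref{one degree}. By \eqref{bounded}, we may assume that
$R_\mu\cap S_0\subset U_\lambda\cdot1$. In view of \propref{one degree}, it suffices to show
that restriction to $R_\mu\cap S_0$ is an isomorphism in degree $a$ for $\CJ_\lambda$ too.

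Since $\Sph_{-\kappa}$ is semi-simple, $\IC^{op}_\lambda$ is $h^0$ of the $*$-extension from its
open orbit. Since $\Gamma_\mu$ is t-exact up to a shift on spherical complexes, restriction to
$R_\mu\cap t^\lambda\Gr^{\lambda^*}$ is an isomorphism in degree $a$. On this variety the
costalks of $\CJ_\lambda$ lie in degree $0$. The complement of $R_\mu\cap S_0$ in it is covered
by the $S_\nu$ with $\nu<0$ in the coroot lattice. By \eqref{dim} it has dimension
$\leq\la\rho,\mu\ra-1$, and it contributes in degrees $\geq a+2$. This proves our claim.

Choose $n$ such that the finite set $\Theta=\{\nu\in\Lambda^-\mid\la2\rho_U,\nu\ra\geq-n\}$
contains all $\nu\in\Lambda^-$ for which $S_\nu$ meets $A$. Take $\lambda$ so large that
$\Gamma_{-\nu}(u_\lambda)$ is an isomorphism for $\nu\in\Theta$, and that \eqref{bounded} holds
for $A$ and for the varieties $R_{-\nu}\cap\ol S$, $\nu\in\Theta$.

Let $\CC$ be the cone of $u_\lambda$. Its $!$-restriction to each orbit
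$U_\lambda M(O)t^{-\nu}$ is lisse. Indeed, $\CJ_\lambda$ is equivariant for $U_\lambda M(O)$,
and for $\CJ$ we use \corref{stalks}. We show by descending induction on $\nu\in\Theta$ that
this restriction vanishes. The variety $R_{-\nu}\cap\ol S$ consists of $t^{-\nu}$ and of points
of the orbits $U_\lambda M(O)t^{-\nu'}$ with $\nu<\nu'\in\Theta$. So the costalk of $\CC$ at
$t^{-\nu}$ equals $\Gamma_{-\nu}(\CC)=0$. Since these orbits cover $A\cap\ol S$, the theorem
follows.
\end{proof}

\begin{cor} \label{costalks}
Let $\CS\in\Pgr$ and $\nu\in\Lambda_M^+$. Put $\CS_\lambda=\CS\star\IC_\lambda$, and let $j$ be
the embedding of $\Gr^{\nu+\lambda}$. For $\lambda\gg0$ the composition
$$\Phi_\lambda(j_!j^!\CS_\lambda)\to\Phi_\lambda(\CS_\lambda)\overset{p}\longrightarrow\Phi(\CS)$$
becomes an isomorphism after applying $i_\nu^!$.
\end{cor}

\begin{proof}
By \secref{invariance}, it suffices to check costalks at the points $\gamma y_0$ with
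$\gamma\in G(O)t^\nu M(O)$. Omitting shifts, \eqref{pairing} and \eqref{delta} give a
commutative diagram
$$
\begin{CD}
\la j_!j^!\CS_\lambda,\gamma\cdot\delta_{t^\lambda}\ra @>>>
\la\CS_\lambda,\gamma\cdot\delta_{t^\lambda}\ra\simeq\la\CS,\gamma\cdot\CJ_\lambda\ra\\
@VVV @VV{u_\lambda}V\\
\la j_!j^!\CS_\lambda,\gamma\cdot\pi^!\fIC_{-\lambda}\ra @>>> \la\CS,\gamma\cdot\CJ\ra,
\end{CD}
$$
whose bottom arrow is the map in question. The top arrow is an isomorphism because
$\gamma t^\lambda\in\Gr^{\nu+\lambda}$. The left arrow is one because the supports meet only at
$\gamma t^\lambda$, as in \lemref{top stratum}. The right arrow involves $u_\lambda$ only on
$\gamma^{-1}\on{supp}(\CS)$. These sets lie in a variety of finite type independent of $\gamma$
and $\lambda$, so \thmref{stabilization} applies.
\end{proof}

\section{The equivalence}

\ssec{The functor}

\sssec{}

Let $\kappa$ be arbitrary again. Using \propref{hecke}, for $\CN\in\Hk$ we set
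$$\Conv(\CN)=\on{coker}\bigl(\CN\star\CR\star\fIC_0\rightrightarrows\CN\star\fIC_0\bigr).$$
This is a right exact functor to the ind-completion of $\Psm$, and
$\Conv(\CS\star\CR)=\Phi(\CS)$. For $P=B^-$ and $\kappa=0$ it is the functor of \cite{ABBGM}, by
Lemma 6.1.3 there.

\begin{thm} \label{main}
Let $G$, $P$, $\kappa$ and $k\geq1$ be arbitrary.

\noindent{\em(1)} Finitely generated objects of $\Hk$ have finite length. The functor $\Conv$ is
exact and fully faithful. It identifies $\Hk_{Art}$ with a full subcategory of $\Psm$ stable
under subquotients.

\noindent{\em(2)} This subcategory is all of $\Psm$ if and only if $\kappa$ is rational
along $U$.
\end{thm}

\sssec{} \label{equivariance}

The functor respects equivariance for any connected group $L$ between $G^k$ and $G(O)$, in both
directions. Indeed, let $\on{Av}_!$ be the functor of $!$-averaging over $L$. It commutes with
$\Phi$, and $\Phi$ is t-exact. So any map from $\Phi(\CS)$ to an $L$-equivariant perverse sheaf
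factors through $\Phi(h^0\on{Av}_!\CS)$. Hence $\Conv(\CN)$ is $L$-equivariant exactly when
$\CN$ is a quotient of a free module on an $L$-equivariant sheaf.

\begin{cor} \label{functional equation}
Let $\kappa$ be rational along $U$. Up to equivalence, $\Psm$ is independent of the curve $X$,
and depends on $P$ only through the conjugacy class of $M$.
\end{cor}

\begin{proof}
The category $\Hk$ depends only on the conjugacy class of $H_M$ in $H$. Two conjugate standard
Levi subgroups are conjugate under the Weyl group of the simple factors not contained in them.
By the assumption on $\kappa$, this group lies in the Weyl group of $H$.
\end{proof}

Now let $G$, $\ell$ and the small quantum group $\mathfrak u_\ell$ be as in \cite{ABBGM}. Recall
that $\check G$ acts on the regular block $\mathfrak u_\ell\text{-mod}_0$. Let $I^0$ be the
pro-unipotent radical of the Iwahori subgroup.

\begin{cor} \label{quantum}
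For $\kappa=0$, the category of $I^0$-equivariant objects of $\Psm$ is equivalent to the category
of $\check M$-equivariant objects of $\mathfrak u_\ell\text{\rm-mod}_0$.
\end{cor}

\begin{proof}
By \cite[Theorem 1.3.4]{ABBGM}, $\Perv(\Gr)^{I^0}$ is the regular block of the big quantum group,
as a module over $\Rep(\check G)$. By \cite{AG}, finitely generated $\BC[\check G]$-modules in the
ind-completion of this block form $\mathfrak u_\ell\text{-mod}_0$. By descent, the
$\check M$-equivariant ones are the finitely generated $\BC[\check G/\check M]$-modules. Now apply
\thmref{main} and \secref{equivariance}.
\end{proof}

For $M=T$ this is \cite[Theorem 6.1.7]{ABBGM}, and for $M=G$ one gets back the big quantum group.

\ssec{Proof of full faithfulness}

\sssec{Finite length}

By \corref{free}, $\Conv$ is fully faithful on free modules, and hence on their direct summands.
Let $\CS$ be irreducible. Since $\Phi(\CS)$ is semi-simple of finite length, $\CS\star\CR$ is a
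finite sum of modules $\CN_i$ with $\Conv(\CN_i)$ irreducible.

Each $\CN_i$ is irreducible. Indeed, a non-zero submodule receives a non-zero map from some
$\CS'\star\CR$ with $\CS'$ irreducible. The induced map $\Phi(\CS')\to\Conv(\CN_i)$ is non-zero,
so it is a split surjection. Then $\CS'\star\CR\to\CN_i$ is a split surjection too.

The functor $\CS\mapsto\CS\star\CR$ is exact. So finitely generated modules have finite length,
and every irreducible module is a summand of a free one. In particular, $\Hk$ is the
ind-completion of $\Hk_{Art}$, and it is enough to treat modules of finite length.

\sssec{Exactness}

We argue as in \cite[Sect.~6.2.1]{ABBGM}. Given an exact sequence
$0\to\CN_1\to\CN_2\to\CN_3\to0$, we must show that $\Conv(\CN_1)\to\Conv(\CN_2)$ is injective.
By induction we may assume $\CN_3$ irreducible. Adding a direct summand, we may assume
$\CN_3=\CS\star\CR$.

Choose a perverse subsheaf $\CS'\subset\CN_2$ that maps onto $\CS\subset\CS\star\CR$, with kernel
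$\CS''$. Then $\CN_1\to\CN_2$ is a push-out of $\CS''\star\CR\to\CS'\star\CR$. The functor $\Conv$
preserves push-outs, and $\Phi(\CS'')\to\Phi(\CS')$ is injective. This proves exactness.

\sssec{End of the proof of point (1)}

The functor $\Conv$ is exact and takes irreducibles to irreducibles, so it is faithful. Let $\sG$
be its right adjoint. The unit $\CN\to\sG\Conv(\CN)$ is injective. It is an isomorphism for free
modules by \corref{free}, and hence for irreducible ones. Since $\sG\Conv$ is left exact, the
length of $\sG\Conv(\CN)$ is at most that of $\CN$. So the unit is an isomorphism.

An irreducible subobject of $\Conv(\CN)$ is isomorphic to the image of a constituent of $\CN$. By
fullness it comes from a submodule of $\CN$. By induction on the length, so does every subobject.
This proves \thmref{main}(1).

\ssec{The essential image}

\sssec{}

Assume that $\kappa$ is rational along $U$. By point (1), the image of $\Conv$ on $\Hk_{Art}$
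consists of all subquotients of the sheaves $\Phi(\CS)$. Each of them is a quotient of some
$\Phi(\CS)$. By duality, each is also a subobject of some $\Phi(\CS)$.

Call a perverse sheaf on an $M$-stable open $\Omega\subset\CY^k$ {\it good} if it is a subquotient
of $\Phi(\CS)|_\Omega$ for some $\CS\in\Pgr$. Equivalently, it is the restriction of an object in
the image of $\Conv$. The minimal extension of a good sheaf to a larger open set is good.

For $d\in\BZ$ let $\Omega_d\subset\CY^k$ be the locus where the type $\nu$ at $x$ satisfies
$\la2\rho,\nu\ra\geq d$. Let $\Omega'_d$ be the union of $\Omega_{d+1}$ and the strata $\CY^k_\nu$
with $\la2\rho,\nu\ra=d$. By \secref{strata}, both sets are open, and these strata are closed in
$\Omega'_d$.

\begin{prop} \label{lifting}
Let $\la2\rho,\nu\ra=d$, let $\CE$ be a perverse sheaf on $F^k_\nu$, and let $\CF'$ be a good sheaf
on $\Omega'_d$. Then any extension between $(i_\nu)_*\ev^\dagger(\CE)$ and $\CF'$, in either order,
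is good.
\end{prop}

\begin{proof}
By duality it suffices to treat an extension
$$0\to\CF'\to\CF\to(i_\nu)_*\ev^\dagger(\CE)\to0.$$
Embedding $\CF'$ in some $\Phi(\CS)$ and pushing out, we may assume that
$\CF'=\Phi(\CS)|_{\Omega'_d}$. The extension is then given by a class
$$c\in\Hom\bigl(\ev^\dagger(\CE),i_\nu^!\Phi(\CS)[1]\bigr).$$

Take $\lambda\gg0$ and $\eta=\nu+\lambda$. By \corref{costalks}, \lemref{top stratum} and
\lemref{ev}, the map
$$\Hom(j_!\CE^\eta,\CS_\lambda[1])\to\Hom\bigl(\ev^\dagger(\CE),i_\nu^!\Phi(\CS)[1]\bigr),
\qquad\tilde c\mapsto p\circ\Phi_\lambda(\tilde c),$$
is bijective. Let $\tilde c$ be the preimage of $c$, and complete it to a triangle
$\CS_\lambda\to\CC\to j_!\CE^\eta$ on $\Gr$.

Over $\Omega'_d$, the complex $\Phi_\lambda(\CC)$ is an extension of $(i_\nu)_*\ev^\dagger(\CE)$ by
$\Phi_\lambda(\CS_\lambda)$. So it is perverse there and equals $\Phi_\lambda(h^0\CC)$, which is a
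summand of $\Phi(h^0\CC\star\IC_{\lambda^*})$. The sheaf $\CF$ is its push-out along the surjection
$p$, and hence a quotient of it.
\end{proof}

\sssec{Sufficiency of rationality}

Let $\CF\in\Psm$. We show by descending induction that $\CF|_{\Omega_d}$ is good. For $d\gg0$ it is
zero. Suppose that $\CF|_{\Omega_{d+1}}$ is good.

On $\Omega'_d$, the sheaf $\CF$ has a three-step filtration. The middle term is the minimal
extension from $\Omega_{d+1}$, which is good. The outer terms are supported off $\Omega_{d+1}$, so
their constituents have the form $(i_\nu)_*\ev^\dagger(\CE)$ with $\la2\rho,\nu\ra=d$. Applying
\propref{lifting} once for each of them, we see that $\CF|_{\Omega'_d}$ is good. No constituent of
$\CF|_{\Omega_d}$ is supported off $\Omega'_d$. So $\CF|_{\Omega_d}$ is a minimal extension from
$\Omega'_d$, and it is good.

For $d\ll0$, $\CF$ is the minimal extension of $\CF|_{\Omega_d}$. Hence it lies in the image of
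$\Conv$.

\sssec{Necessity of rationality} \label{necessity}

Let $Q\subset G(O)$ be the preimage of $P$. Let $\delta$ be the $\delta$-function at the base point
of $F^1_0=G/P$, and set
$$\CB=\fIC_{0,\delta}.$$
It is $Q$-equivariant, and by pull-back it is an irreducible object of $\Psm$ for every $k\geq1$.

Suppose that $q_\alpha\notin\BQ$ on some almost simple normal subgroup $G_1\not\subset M$, and that
$\CB$ is in the image of $\Conv$. By \secref{equivariance}, $\CB$ is a constituent of $\Phi(\CS)$
for an irreducible $Q$-equivariant $\CS$. The open $Q$-orbit in the support of $\CS$ contains a
point $t^\mu$, and $\mu\in\Lambda^\sharp$ by \secref{twistings}. Hence $\la\alpha,\mu\ra=0$ for the
roots $\alpha$ of $G_1$. Since $G_1(O)$ is normal in $G(O)$, it fixes this orbit pointwise. So $\CS$
is $G_1$-equivariant, and therefore so is $\CB$. This is impossible, as $G_1$ moves the base point of
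$G/P$. \thmref{main} is proved.

\section{Irrational twistings}

\ssec{The functor}

\sssec{}

Let $\Fl=G(K)/Q$. Since $\CB$ is $Q$-equivariant, we can convolve it with a $G^k$-equivariant
twisted complex $\CT$ on $\Fl$. Set $\Psi(\CT)=\CT\star\CB$.

\begin{thm} \label{irrational}
Let $\kappa$ be irrational along $U$, and let $k\geq1$. Then $\Psi$ is t-exact and fully faithful on
the bounded derived category, and it induces an equivalence
$$\Perv_\kappa(\Fl)^{G^k}\simeq\Psm.$$
\end{thm}

In the next two subsections $\kappa$ is irrational along $U$, and $\lambda$ is no longer required to
lie in $\Lambda^\sharp$.

\ssec{Two cleanness statements} \label{cleanness}

\begin{lem} \label{B clean}
We have $(i_0)_!\ev^\dagger(\delta)\simeq\CB\simeq(i_0)_*\ev^\dagger(\delta)$.
\end{lem}

\begin{proof}
The $*$-extension is $U$-invariant and $P\times M$-equivariant. Consider its stalk at a point of the
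closure of $\CY^1_0$ that is not in $\CY^1_0$. Let $\theta$ be the sum of all types of this point.
By \secref{strata}, $\theta=\sum\theta_i\check\alpha_i$ with rational $\theta_i\leq0$, and
$\theta_i<0$ for some simple root $\alpha_i$ of $U^+$. Let $\xi$ be the sum of the coroots of $U^+$
in the simple factor containing this root. It is central in $M$, and
$$\kappa(\xi,\theta)=\sum_i\theta_i\,q_{\alpha_i}\la\alpha_i,\xi\ra\notin\BQ.$$

By \secref{invariance}, we may assume that the bundle is induced from its $M$-bundle. Modulo $P$, the
level structure is a point of $G/P$, which we are still free to move by $U$. By the Bruhat
decomposition we may assume that it is fixed by $\xi$. Then $\xi$ gives a one-parameter subgroup in
the stabilizer of our point in $P\times M$. By Riemann--Roch, it acts on the twisting with exponent
$\pm\kappa(\xi,\theta)$. So the stalk vanishes.
\end{proof}

\sssec{}

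Conjugation by $t^\lambda$ changes the splitting of the central extension over $M$. Accordingly,
there is a Kummer local system $\chi_\lambda$ on $Q$, pulled back from $M$ and with exponent
$\pm\kappa(\lambda,\cdot)$, with the following property: $Qt^\lambda Q$ carries a twisted local system
of rank one that is $Q$-equivariant on the left and $(Q,\chi_\lambda)$-equivariant on the right.

Let $\sD_\lambda(\Fl)$ be the derived category of twisted sheaves on $G(K)$ that are
$(Q,\chi_\lambda)$-equivariant on the right. We view them as sheaves on $\Fl$ with a modified
twisting. Let $J_\lambda\in\sD_\lambda(\Fl)$ be the $!$-extension of the above local system, placed in
perverse degree $0$.

\begin{lem} \label{J clean}
The sheaf $J_\lambda$ is also the $*$-extension. It is invertible under convolution, and the functor
$\CT\mapsto\CT\star J_\lambda$ is t-exact.
\end{lem}

\begin{proof}
Suppose that the $*$-extension is non-zero on $Qwt^\mu Q$, with $w$ in the Weyl group. Equivariance
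for $T\times T$ gives $\mu-\lambda\in\Lambda^\sharp$. On the other hand, $\mu$ lies in the convex hull
of the Weyl orbit of $\lambda$. So $\mu-\lambda$ lies in the span of the coroots of the simple factors
not contained in $M$, and this span meets $\Lambda^\sharp$ in zero. Thus $\mu=\lambda$. But
$Qt^\lambda Q$ is closed in $G(O)t^\lambda Q$, because $G(O)\cap\Ad_{t^\lambda}Q\subset Q$. This proves
the first assertion.

It follows that $\CT\star J_\lambda$ is both the $!$- and the $*$-direct image under
$G(K)\times^QQt^\lambda Q/Q\to\Fl$. This is a fibration in affine spaces, which gives t-exactness.

Let $I\subset Q$ be the preimage of $B^-$. As $\lambda$ is central in $M$, the maps
$It^{\pm\lambda}I/I\to Qt^{\pm\lambda}Q/Q$ are isomorphisms. So pull-back to $G(K)/I$ intertwines
convolution with $J_\lambda$ and convolution with the standard object for $t^\lambda$. The same holds
for the $*$-extension $J'$ from $Qt^{-\lambda}Q$ and the costandard object for $t^{-\lambda}$. On
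$G(K)/I$ these two objects are mutually inverse, by the usual reduction to $SL_2$
(cf.\ \cite[Sect.~3]{LY}). Applying this to the unit object on $\Fl$, we find that $J_\lambda\star J'$
and $J'\star J_\lambda$ are the units.
\end{proof}

\ssec{Proof of the equivalence} \label{proof irr}

\sssec{}

Let $\CB^!_\lambda$ and $\CB^*_\lambda$ be the $!$- and $*$-extensions of $\ev^\dagger(\delta)$ from
$\CY^1_{-\lambda}$, where now $\delta$ sits at the base point of $F^1_{-\lambda}=G/P$. They are
$(Q,\chi_\lambda)$-equivariant, so they can be convolved with objects of $\sD_\lambda(\Fl)$.

Let $\eta=\nu+\lambda$ satisfy \eqref{deep}, and let $j_\eta$ be the embedding of
$\Fl^\eta=G(O)t^\eta Q/Q$. The stabilizer of $t^\eta$ is $\Sigma_\nu\cdot\Ad_{t^\eta}U^+(tO)$. As in
\secref{stab}, we get an equivalence $\CE\mapsto\CE^\eta$ between complexes on $F^k_\nu$ and
$G^k$-equivariant complexes on $\Fl^\eta$. The twistings agree because $\chi_\lambda$ cancels
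$\kappa(\lambda,\cdot)$.

Consider the pairs $(g,y)$ such that $g$ is in the closure of $\Fl^\eta$, the point $g^{-1}y$ has type
zero on $X-x$, and $\sigma_x(g^{-1}y)\in Qt^{-\lambda}U(K)$. If $g\in\Fl^\eta$, then $y\in\CY^k_\nu$,
because $\Ad_{t^\eta}U^+(tO)\subset G(O)$. Conversely, if $\sigma_x(y)=t^\nu$, then
$g\in U(K)t^\eta Q/Q$. This orbit embeds into $\Gr$, where it meets $\ol\Gr{}^\eta$ only at $t^\eta$.
So the pairs with $g\in\Fl^\eta$ are exactly those lying over $\CY^k_\nu$, and they map isomorphically
onto it. Therefore
\begin{equation} \label{standards}
(j_\eta)_!\CE^\eta\star\CB^!_\lambda\simeq(i_\nu)_!\ev^\dagger(\CE),\qquad
(j_\eta)_*\CE^\eta\star\CB^*_\lambda\simeq(i_\nu)_*\ev^\dagger(\CE),
\end{equation}
compatibly with the maps from $!$- to $*$-extensions.

Take $k=1$, $\nu=0$ and $\CE=\delta$. By Lemmas \ref{B clean} and \ref{J clean}, the map
$\CB^!_\lambda\to\CB^*_\lambda$ becomes an isomorphism after convolution with $J_\lambda$. So it is an
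isomorphism. Denote this object by $\CB_\lambda$ and set $\Psi_\lambda=-\star\CB_\lambda$. We have
$J_\lambda\star\CB_\lambda\simeq\CB$, and hence
$$\Psi(\CT)\simeq\Psi_\lambda(\CT\star J_\lambda).$$

\sssec{}

Fix a complex $\CT$. By \eqref{bounded}, there is a finite set $\Theta\subset\Lambda_M^+$ such that for
$\lambda\gg0$ the preimage in $G(K)$ of the support of $\CT$ lies in
$\bigcup_{\nu\in\Theta}G(O)t^\nu M(O)U_\lambda$. Since $J_\lambda$ is clean, both the stalks and the
costalks of $\CT\star J_\lambda$ vanish outside the orbits $\Fl^{\nu+\lambda}$, $\nu\in\Theta$. For
$\lambda\gg0$ these satisfy \eqref{deep}.

So $\CT\star J_\lambda$ is an iterated extension of the $!$-extensions of its $*$-restrictions to such
orbits. It is also an iterated extension of the $*$-extensions of its $!$-restrictions. By
\eqref{standards} and \lemref{J clean}, $\Psi$ is both right and left t-exact.

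For full faithfulness it now suffices to consider maps from $(j_\eta)_!\CE^\eta$ to
$(j_{\eta'})_*\CE'^{\,\eta'}$. If $\eta\neq\eta'$, there are none, either before or after applying
$\Psi_\lambda$. If $\eta=\eta'$, both spaces are $\Hom(\CE,\CE')$, by \lemref{ev}.

By \lemref{J clean}, $\Psi_\lambda$ is t-exact too. By \eqref{standards}, it takes
$(j_\eta)_{!*}\CE^\eta$ to $\fIC_{\nu,\CE}$. If $\CT$ is an irreducible perverse sheaf, then
$\CT\star J_\lambda$ has this form for $\lambda\gg0$. So $\Psi$ maps perverse sheaves to $\Psm$. Since
$J_\lambda$ is invertible, the image contains every $\fIC_{\nu,\CE}$. It is stable under extensions,
because $\Psi$ is fully faithful on the derived category. This proves \thmref{irrational}.

\ssec{Arbitrary twistings}

\sssec{}

Suppose that $G=G_1\times G_2$, $P=P_1\times P_2$ and $\kappa=\kappa_1\oplus\kappa_2$, with $\kappa_1$
rational along $U_1$ and $\kappa_2$ irrational along $U_2$. If $G$ is adjoint or simply connected,
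every pair $(P,\kappa)$ admits such a decomposition. We mark objects attached to $G_i$ by the
subscript $i$.

\begin{thm} \label{mixed}
Convolution with $\fIC_0\boxtimes\CB$ induces an equivalence from the category of $\CR_1$-modules of
finite length in the ind-completion of $\Perv_\kappa(\Gr_1\times\Fl_2)^{G^k}$ to $\Psm$.
\end{thm}

\begin{proof}
The stack $\CY^k$, its strata $\CY^k_\nu$ and the varieties $F^k_\nu$ are products. We apply the two
theorems in turn, treating the other factor as a space of parameters.

Let $Z$ be a space with a twisting, and replace $\Gr$, $\Fl$, $\CY^k$ and $F^k_\nu$ by their products
with $Z$. The sheaves $\fIC_0$, $\fIC_{-\lambda}$, $\CB_\lambda$ and $J_\lambda$ do not involve $Z$, so
the results about them need no change. If $Z$ is a scheme of finite type, the proof of the equivalence
in \thmref{main} changes in three places. In \propref{exactness} we use the fibration
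$Z\times\CW\to Z\times\Gr^\eta$, which has the same fibers. In \corref{free} the left adjoint includes
the $!$-direct image along $Z$, so $\CK$ is still a bounded spherical complex on $\Gr$. In
\corref{costalks} we take costalks at the points of $Z\times\{\gamma y_0\}$. The argument of
\secref{proof irr} is unchanged for any algebraic stack $Z$, for sheaves whose support has bounded image
in $\Fl$, because the choice of $\lambda$ depends only on this image.

First let $Z$ run through the closed $G_2(O)$-stable subvarieties of $\Fl_2$. Equivariance for $G_2^k$
is preserved, as in \secref{equivariance}. We get an equivalence between our category of
$\CR_1$-modules and the following category $\mathsf C$. It consists of the $G_2^k$-equivariant perverse
sheaves of finite length on $\CY_1^k\times\Fl_2$ whose constituents are minimal extensions of pull-backs
of irreducible sheaves on the spaces $F^k_{1,\nu_1}\times\Fl_2$.

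Next let $Z$ run through the closed algebraic substacks of $\CY^k_1/M_1$. The functor $\Psi$ for $G_2$
is t-exact and fully faithful on derived categories. Convolution with $J_\lambda$ is t-exact, invertible,
and commutes with pull-backs and extensions in the first factor. So, as in \secref{proof irr}, $\Psi$
takes the irreducibles of $\mathsf C$ exactly to the objects $\fIC_{(\nu_1,\nu_2),\CE}$. Since $\mathsf C$
is stable under extensions, $\Psi$ identifies it with $\Psm$.
\end{proof}

\end{document}
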